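\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Selection of anisotropic critical points in holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine which anisotropic critical point is reached in the IR of five-dimensional Einstein--Maxwell--dilaton--axion theory with exponential couplings. We allow for a charge density, an axion gradient and a magnetic field, with any angle between the last two. We first classify the scaling black branes. This includes the charged solution with parallel axion gradient and magnetic field, which was missing: it exists only on one hyperplane of couplings, where it forms a line of fixed points. We then go beyond scaling solutions. The radial equations follow from a convex action, and we use this to prove that there is exactly one static homogeneous black brane for given sources and any allowed entropy density $s$. This holds for all couplings inside a cutoff, as long as the effective potential is positive, and without a cutoff when the sources are relevant. In the latter case, for a potential $V\propto e^{\sigma\phi}$, we obtain $\frac13-\frac{\sigma^2}{2}\le d\ln T/d\ln s\le\nu$ at all temperatures. The number $\nu$ is fixed by the point of an explicit polyhedron closest to the origin. As $s\to0$, the ratio $T/s^\nu$ converges and the geometry approaches the critical point with the largest dynamical exponent. If the polyhedron is empty, a residual entropy remains. Critical points with perpendicular axion gradient and magnetic field are destroyed by an arbitrarily small tilt. We also construct flows from AdS$_5$ to the selected points.}

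\begin{document}
\maketitle

\section{Introduction}

Strongly coupled matter is often subject to several sources of anisotropy at once. The plasma formed in an off-central heavy-ion collision has unequal pressures and is threaded by a magnetic field, and matter in a compact star also carries a large charge density. These deformations compete, and their directions need not be aligned. One would like to know which of them control the physics at low temperature.

In holography, the standard setting for this question is Einstein--Maxwell--dilaton--axion (EMDA) theory. Early work dealt with one source at a time: a linear axion \cite{ALT,MT,GGP}, a magnetic field \cite{DK}, or a charge density \cite{GKPT,CGKKM}. The IR is then typically a Lifshitz-like geometry with hyperscaling violation, and the flow towards it is found numerically. In isotropic models with several sources, candidate IR geometries are sorted by their linearised deformations \cite{GK,Gouteraux}. The competition between an axion and a magnetic field was studied numerically in \cite{GJNP} for parallel and perpendicular orientations. Other angles were set aside there because they require a non-diagonal metric.

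Our starting point is the work of Giataganas, G\"ursoy, Moran, Pedraza and Rodr\'iguez Fern\'andez \cite{source}, who found ten families of exact scaling branes in five-dimensional EMDA theory with exponential couplings. They did not find a solution with a charge density and a magnetic field parallel to the axion gradient, and they left the embedding of their solutions in renormalisation-group (RG) flows open. Further exact branes are now known in other dimensions \cite{AGN,ARZ} and with homogeneous curved horizons \cite{Amano}; see \cite{Li} for isotropic solutions with many fields. These constructions supply candidate critical points. They do not decide which candidate a system with given sources reaches when it is cooled.

Here we answer this question for the action of \cite{source}, without assuming a scaling form or a diagonal metric. Our results are as follows.
\begin{itemize}
\item All scaling branes follow from one linear system (theorem~\ref{th:scaling}). This settles the missing parallel case and excludes oblique critical points.
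\item For given sources and entropy, the black brane exists and is unique (theorems~\ref{th:wall} and~\ref{th:full}).
\item Its specific heat obeys sharp bounds at all temperatures (theorem~\ref{th:heat}).
\item At low entropy it converges to a critical point selected by a quadratic minimisation (theorem~\ref{th:IR}), unless a residual entropy remains.
\end{itemize}
The main tool is a radial coordinate in which the reduced action is convex. The change of variable is modelled on displacement convexity in optimal transport \cite{McCann}. The selection rule resembles the convex-hull criterion for late-time attractors of multi-exponential cosmologies \cite{CNV,STT}. That criterion concerns an initial-value problem, whereas we must impose conditions at both the horizon and the boundary.

We construct the backgrounds in section~\ref{sec:backgrounds} and study their thermodynamics and IR limit in section~\ref{sec:thermo}. In section~\ref{sec:couplings} we describe the outcome across the space of couplings and give AdS$_5$ completions. We conclude in section~\ref{sec:conclusions}.

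\section{Construction of the backgrounds}\label{sec:backgrounds}

We first reduce the field equations and derive three consequences of convexity. We then construct the solutions in order of increasing generality.

\subsection{Action and equations of motion}

The action is that of \cite{source},
\be
S=\frac{1}{16\pi G_N}\int d^5x\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2+V-\tfrac12Z(\partial\chi)^2-\tfrac14YF^2-\tfrac14XH^2\Big],
\ee
\be\label{couplings}
V=V_0e^{\sigma\phi},\qquad Z=Z_0e^{\gamma\phi},\qquad Y=Y_0e^{\lambda\phi},\qquad X=X_0e^{\omega\phi},
\ee
with $V_0,Z_0,Y_0,X_0>0$. We take the static homogeneous ansatz
\be\label{ansatz}
\begin{gathered}
ds^2=-e^{2A}dt^2+d\eta^2+e^{2\tau/3}\hat g_{ij}dx^idx^j,\qquad \det\hat g=1,\\
\chi=a_ix^i,\qquad H_{ij}=\epsilon_{ijk}B^k,\qquad F_{\eta t}=Qe^{A-\tau}/Y .
\end{gathered}
\ee
Here $A,\tau,\hat g,\phi$ depend on $\eta$, and the sources $a_i,B^i,Q$ are constants. The axion and Maxwell equations hold identically. A single gauge field carrying both $Q$ and $B$ is the special case $X=Y$.

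The pair $y=(\hat g,\phi)$ takes values in
\be
\M=SL(3,\mathbb R)/SO(3)\times\mathbb R,\qquad |dy|^2=\tfrac14\operatorname{tr}(\hat g^{-1}d\hat g)^2+\tfrac12d\phi^2 .
\ee
This space is complete, simply connected and non-positively curved. Gradients $\nabla$ and dot products of tangent vectors refer to it. With a prime for $d/d\eta$, the remaining field equations are
\be\label{eom}
(e^{A+\tau}\tau')'=e^{A+\tau}W,\qquad \nabla_\eta(e^{A+\tau}y')=-\tfrac12e^{A+\tau}\nabla W,\qquad 2A'\tau'+\tfrac23\tau'^2-|y'|^2=W,
\ee
where $W=V-U_a-U_B-U_Q$ is the effective potential and
\be
U_a=\tfrac12Ze^{-2\tau/3}\hat g^{ij}a_ia_j,\qquad U_B=\tfrac12Xe^{-4\tau/3}\hat g_{ij}B^iB^j,\qquad U_Q=\frac{Q^2e^{-2\tau}}{2Y}.
\ee

By a \emph{black brane} we mean a solution with a regular non-degenerate horizon, at $\tau=\tau_h$, and with $\tau'>0$ at the outer boundary. Equations \eqref{eom} imply $(e^{-A}\tau')'=-e^{-A}(\tau'^2/3+|y'|^2)\le0$. Hence $\tau'>0$ everywhere outside the horizon, and $W>0$ on it. We can therefore use $\tau$ as the radial coordinate. With a dot for $d/d\tau$ and $K=\tau'^2$,
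\be\label{eomK}
K\nabla_\tau\dot y+W\dot y=-\tfrac12\nabla W,\qquad \dot K+K\big(\tfrac43+|\dot y|^2\big)=W .
\ee

So far the couplings could be arbitrary functions. For the exponentials \eqref{couplings} we define
\be
\psi=\phi+\sigma\tau,\quad q=(\hat g,\psi)\in\M,\quad p=\dot q,\quad f=\frac KV,\quad u_I=\frac{U_I}{V},\quad h=\sum_Iu_I,\quad w=1-h,
\ee
where $I$ runs over the non-zero sources. Then
\be\label{lnu}
\ln u_I=\text{const}-\delta_I\tau+\alpha_I\psi+b_I(\hat g),
\ee
with
\be
\begin{array}{c|ccc}
I&\alpha_I&\delta_I&b_I\\\hline
a&\gamma-\sigma&\ \frac23+\sigma\alpha_a\ &\ln(\hat g^{ij}a_ia_j)\\
B&\omega-\sigma&\frac43+\sigma\alpha_B&\ln(\hat g_{ij}B^iB^j)\\
Q&-\lambda-\sigma&2+\sigma\alpha_Q&0
\end{array}
\ee
and \eqref{eomK} becomes
\be\label{eomf}
f\nabla_\tau p+wp=\tfrac12\nabla h,\qquad \dot f+f(\kappa+|p|^2)=w,\qquad \kappa\equiv\tfrac43-\tfrac12\sigma^2 .
\ee

In an orthonormal frame, the geodesics of the first factor of $\M$ are $\hat g=e^{2\zeta S}$, with $S$ symmetric and traceless and $|S|^2=\operatorname{tr}S^2$. Along them $b_a$ and $b_B$ are logarithms of positive sums of exponentials, so they are convex. Their gradients are
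\be
\nabla b_a=-2\big(\hat a\hat a^T-\tfrac13\big),\qquad \nabla b_B=2\big(\hat B\hat B^T-\tfrac13\big),
\ee
where $\hat a$ and $\hat B$ are unit vectors. Let $\vartheta\in[0,\pi/2]$ be the angle between their axes. The vectors $\beta_I=\nabla\ln u_I$ have the Gram matrix
\be\label{gram}
\Gamma_{IJ}(\vartheta)=2\alpha_I\alpha_J+\nabla b_I\cdot\nabla b_J,\qquad |\nabla b_a|^2=|\nabla b_B|^2=\tfrac83,\qquad \nabla b_a\cdot\nabla b_B=-\tfrac83+4\sin^2\vartheta .
\ee
The angle depends on $\tau$ through
\be\label{angle}
\cos^2\vartheta=(a\cdot B)^2e^{-b_a-b_B},\qquad a\cdot B\equiv a_iB^i .
\ee
In particular, $\vartheta=\pi/2$ holds either everywhere or nowhere.

\subsection{Consequences of convexity}

By \eqref{lnu}, $h$ is convex on $\mathbb R\times\M$. The region $\Dom=\{(\tau,q):w>0\}$ is therefore convex, and so is the function $\Phi=-\ln w$ on it. We write $\xi=(\tau,q)$, $\tau_0=\inf_\Dom\tau\ge-\infty$, and
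\be
\mu_I=\frac{u_I}{2w},\qquad J=\tfrac12\nabla\Phi=\sum_I\mu_I\beta_I .
\ee
Consider a black brane that lies in $\Dom$. Set $G=e^{A+\tau}\tau'$ and $N=G/f$. Equations \eqref{eomf} are equivalent to
\be\label{eomG}
\dot N=(\kappa+|p|^2)N,\qquad \rho\equiv\dot G=Nw,\qquad \nabla_\tau(Gp)=\rho J,\qquad G(\tau_h)=0 .
\ee
The velocity is thus a weighted average of $J$, parallel transported along the solution:
\be\label{average}
p=\langle J\rangle,\qquad \langle\,\cdot\,\rangle\equiv\frac{1}{G(\tau)}\int_{\tau_h}^\tau(\,\cdot\,)\,\rho\,d\tau .
\ee
In this integral form, Picard iteration converges on a short interval. Each horizon point $(\tau_h,q_h)\in\Dom$ therefore gives one regular solution, up to the unit of time. It depends continuously on that point and has $p=J$ at the horizon. Near the horizon $e^A\simeq2\pi T\eta$ and $\tau'\simeq W\eta/2$, so
\be\label{Ts}
s=\frac{e^{\tau_h}}{4G_N},\qquad \rho_h=16\pi G_N\,Ts .
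\ee

We use two standard properties of $\M$ \cite{BH}: the distance is convex on $\M\times\M$, and the norm of a Jacobi field is convex along its geodesic.

\subsubsection{A running exponent}

Define
\be\label{n}
n\equiv\frac{\dot\rho}{\rho}=\kappa+|p|^2-\dot\Phi=D+|p-J|^2,\qquad D(\xi)\equiv\kappa+2\sum_I\mu_I\delta_I-|J|^2 .
\ee
Since $\nabla_\tau p=(\rho/G)(J-p)$, differentiation gives
\be\label{ndot}
\dot n=-\Hess\Phi(\dot\xi,\dot\xi)-\frac{2\rho}{G}|J-p|^2\le0 .
\ee
Thus $n$ increases towards the IR. Using also $d\rho/dG=n$, we find
\be\label{nbounds}
D\le n\le n_h=D_h,\qquad \rho\ge\rho_h+nG .
\ee

\subsubsection{Comparison with a trial curve}

Let $q^\circ(\tau)$ be any smooth curve with $(\tau,q^\circ)\in\Dom$, and let $d(\tau)$ be its distance from $q(\tau)$. Then
\be\label{compare}
\dot d\ge-\langle\mathcal E\rangle,\qquad \mathcal E\equiv\Big|\frac G\rho\nabla_\tau\dot q^\circ+\dot q^\circ-J(\tau,q^\circ)\Big| .
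\ee
To prove this, let $e^\circ$ and $e$ be the initial and final unit tangents of the geodesic from $q^\circ$ to $q$. Convexity of the distance, and then of $\Phi$, gives
\be
\frac{d}{d\tau}(G\dot d)\ge e\cdot\nabla_\tau(Gp)-e^\circ\cdot\nabla_\tau(G\dot q^\circ)\ge\rho\big[e\cdot J(q)-e^\circ\cdot J(q^\circ)\big]-\rho\mathcal E\ge-\rho\mathcal E .
\ee
Integrating from the horizon yields \eqref{compare}. If $d$ has zeros, one applies the same argument to the smooth convex function $\sqrt{d^2+\epsilon^2}$ and lets $\epsilon\to0$.

\subsubsection{A convex action}

We now use $G$ as the independent variable, and denote derivatives by a subscript. Consider
\be\label{L}
\mathcal L=\Phi(\tau,q)-\kappa\tau-\ln\tau_G+G\,\frac{|q_G|^2}{\tau_G}.
\ee
Its momenta are $\pi_q=2Gp$ and $\pi_\tau=-\rho-G|p|^2$. By \eqref{eomG} and \eqref{n}, a black brane obeys
\be
\nabla_G\pi_q=\nabla\Phi,\qquad \frac{d\pi_\tau}{dG}=-n-|p|^2-2p\cdot(J-p)=\partial_\tau\Phi-\kappa ,
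\ee
and these are the Euler--Lagrange equations of \eqref{L}.

Given two curves $\xi_1(G)$ and $\xi_2(G)$ in $\Dom$ with $\tau_G>0$, join points of equal $G$ by geodesics $\xi_\zeta$, $1\le\zeta\le2$. Then $\tau_G$ is affine in $\zeta$, and $|q_G|$ is the norm of a Jacobi field. The function $x^2/x'$ is jointly convex for $x'>0$ and increasing in $x\ge0$. Hence \emph{every term of $\mathcal L$ is convex in $\zeta$}. We need two corollaries.

First, suppose that both curves are solutions, and put
\be
\Omega=\pi_2\cdot\partial_\zeta\xi|_{\zeta=2}-\pi_1\cdot\partial_\zeta\xi|_{\zeta=1}.
\ee
The Euler--Lagrange equations give $d\Omega/dG=\partial_\zeta\mathcal L|_2-\partial_\zeta\mathcal L|_1$. Each term of $\mathcal L$ contributes non-negatively. Keeping only $-\ln\tau_G$, and writing $\Delta$ for the difference between solutions $2$ and $1$, we obtain
\be\label{Omega}
\frac{d\Omega}{dG}\ge\rho_1\rho_2\,(\Delta\tau_G)^2,\qquad \Omega(0)=-\Delta\rho_h\,\Delta\tau_h .
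\ee

Second, for a piecewise smooth profile $q(\tau)$ in $\Dom$ on $[\tau_h,\tau_c]$, define
\be\label{functional}
\mathcal G[q]=\int_{\tau_h}^{\tau_c}w\,\exp\Big(\kappa\tau-\int_\tau^{\tau_c}|\dot q|^2\Big)d\tau .
\ee
Parametrise the profile by the fraction $G\in[0,1]$ of this integral accumulated up to $\tau$. For a solution this is the $G$ of \eqref{eomG}, up to normalisation. Exchanging the order of integration gives $\int_0^1\mathcal L\,dG=-\ln\mathcal G$. A solution is a stationary point of the left-hand side at fixed $\tau_h$, $\tau_c$ and $q(\tau_c)$, because $\pi_q=0$ at $G=0$. By convexity, \emph{a black brane maximises $\mathcal G$} among all profiles with these data.

\subsection{Solutions I: scaling branes}

A \emph{scaling brane} is a black brane for which $q(\tau)$ is a geodesic and all $u_I$ are constant. This is the ansatz of \cite{source}: the spatial metric consists of power laws, the dilaton is logarithmic, and all terms of $W$ scale alike.

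\begin{theorem}\label{th:scaling}
The scaling branes supported by a given set of fields correspond to the solutions of
\be\label{linear}
\sum_J\Gamma_{IJ}(\vartheta)\,\mu_J=\delta_I,\qquad \mu_I>0 .
\ee
If both $a$ and $B$ are present, then $\vartheta=0$ or $\vartheta=\pi/2$.
\end{theorem}

\begin{proof}
On a geodesic, \eqref{eomf} gives $p=J$. Constancy of $u_I$ means $\beta_I\cdot p=\delta_I$, which is \eqref{linear}. The components of $p=J$ give
\be\label{velocity}
S=2\mu_B\big(\hat B\hat B^T-\tfrac13\big)-2\mu_a\big(\hat a\hat a^T-\tfrac13\big),\qquad \dot\phi=-\sigma+2\sum_I\mu_I\alpha_I .
\ee
Since $b_a$ is affine along the geodesic, $\hat a$ is an eigenvector of $S$. For $\mu_B>0$ this forces $\sin\vartheta\cos\vartheta=0$.

Conversely, put $a$ and $B$ along coordinate axes. On diagonal metrics each $\ln u_I$ is affine. Choose the magnitudes of the sources so that $u_I=2\mu_I/(1+2\sum_J\mu_J)$ at one point. The straight line through that point with velocity $\sum_I\mu_I\beta_I$ keeps the $u_I$ constant and solves \eqref{eomf}.
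\end{proof}

On these solutions $n$ is constant and $f=w(1-e^{-n(\tau-\tau_h)})/n$. For $n>0$, setting $r=e^{-\tau}$ and $\phi=\phi_0-\dot\phi\ln r$, we get
\be
ds^2=\tilde L^2r^{2\theta/3}\Big[-\frac{c_0\,\mathfrak f\,dt^2}{r^{2z_0}}+\sum_i\frac{c_i\,dx_i^2}{r^{2z_i}}+\frac{dr^2}{r^2\mathfrak f}\Big],\qquad \mathfrak f=1-\Big(\frac{r}{r_h}\Big)^{1+z_0},
\ee
\be\label{exponents}
z_0=n-1=\frac13-\frac{\sigma^2}{2}+\sum_I\mu_I\delta_I,\qquad \theta=\frac32\sigma\dot\phi,\qquad z_i=\frac{1+\theta}{3}+S_{ii},\qquad \tilde L^2=\frac{n\,e^{-\sigma\phi_0}}{wV_0}.
\ee
Two comments are in order.
\begin{itemize}
\item Redefining $r$ as a power of itself rescales all exponents together. Our choice sets $z_1+z_2+z_3-\theta=1$, so that $T\propto s^{z_0}$.
\item For the axion alone, $\mu_a=\delta_a/\Gamma_{aa}$ gives $z_0=(2+\gamma^2-3\sigma^2)/(4+3(\gamma-\sigma)^2)$. This agrees with the entropy exponent in \cite{source}, as do the purely magnetic and purely electric cases.
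\end{itemize}

\subsection{Solutions II: charge density, axion and parallel magnetic field}\label{sec:parallel}

Let $a$ and $B$ point along $x_3$, and let $Q\ne0$. The conditions $\beta_I\cdot p=\delta_I$ read
\be\label{three}
-2S_{33}+\alpha_a\dot\phi=\tfrac23,\qquad 2S_{33}+\alpha_B\dot\phi=\tfrac43,\qquad \alpha_Q\dot\phi=2 .
\ee
They are compatible exactly when $\alpha_a+\alpha_B=\alpha_Q\ne0$, that is,
\be\label{plane}
\gamma+\lambda+\omega=\sigma,\qquad \lambda+\sigma\ne0 .
\ee
This explains why no such solution appears at generic couplings.

On the hyperplane \eqref{plane} we have $\beta_Q=\beta_a+\beta_B$ and $\delta_Q=\delta_a+\delta_B$. The general solution of \eqref{linear} is $\mu_a=M_a-\mu_Q$, $\mu_B=M_B-\mu_Q$, where
\be
M_a=\frac{2\delta_Q-\alpha_B(2\alpha_a-\alpha_B)}{4\alpha_Q^2},\qquad M_B=\frac{2\delta_Q+\alpha_a(2\alpha_a-\alpha_B)}{4\alpha_Q^2}.
\ee
The parallel charged scaling brane therefore exists if and only if \eqref{plane} holds and $M_a,M_B>0$. It forms a line of fixed points, $0<\mu_Q<\min(M_a,M_B)$, with common exponents
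\be
z_0=\frac{2\gamma^2+\omega^2+2\omega\sigma-5\sigma^2+4}{2\alpha_Q^2},\qquad z_1=z_2=\frac{\omega+\sigma}{2\alpha_Q},\qquad z_3=\frac{\gamma}{\alpha_Q},\qquad \theta=\frac{3\sigma}{\alpha_Q}.
\ee
\begin{itemize}
\item The sources fix the position on the line. Evaluating $u_au_B/u_Q$ gives
\be
\frac{X_0Y_0Z_0\,(a\cdot B)^2}{4V_0Q^2}=\frac{(M_a-\mu_Q)(M_B-\mu_Q)}{\mu_Q\,(1+2M_a+2M_B-2\mu_Q)} .
\ee
The right-hand side decreases from $\infty$ to $0$, so each ratio $Q/(a\cdot B)$ gives one solution.
\item For $\sigma=0$, $\gamma=\omega=1$, $\lambda=-2$ we have $(M_a,M_B)=(\frac3{16},\frac5{16})$, $\theta=0$ and $(z_0,z_1,z_3)=(\frac78,\frac14,\frac12)$. These satisfy $z_0>z_i>0$, as required in \cite{source}.
\item A single gauge field also suffices. For $\sigma=0$, $\omega=\lambda$ and $\gamma=-2\lambda$ we find $M_a=\frac54+\lambda^{-2}$ and $M_B=\frac52+\lambda^{-2}$.
\end{itemize}

\subsection{Solutions III: general black branes inside a cutoff}

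The exponential couplings are often meant to hold only below some scale. We model this by Dirichlet data on a surface $\tau=\tau_c$, and fix the unit of time by $N(\tau_c)=e^{\kappa\tau_c}$. Then $N\le e^{\kappa\tau}$ inside the cutoff. In what follows, $C$, $c$ and $\epsilon$ denote positive constants whose values may change from line to line.

\begin{theorem}\label{th:wall}
Let the couplings and sources be arbitrary, and let $(\tau_c,q_c)\in\Dom$. For each $\tau_h\in(\tau_0,\tau_c)$ there is exactly one black brane with $q(\tau_c)=q_c$ and $W>0$ on $[\tau_h,\tau_c]$. There is none with $\tau_h\le\tau_0$.
\end{theorem}

\begin{proof}
The last statement holds because the horizon lies in the open set $\Dom$.

\emph{Uniqueness.} Take two solutions, and rescale time so that $G(\tau_c)=1$ for both. Then $\Omega(0)=\Omega(1)=0$, and \eqref{Omega} shows that they have the same function $G(\tau)$. Using one as the trial curve for the other, we have $\mathcal E=0$. Their distance is thus non-decreasing. It vanishes at $\tau_c$, so it vanishes everywhere.

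\emph{Existence.} Let $\mathcal O$ be the set of horizon points with $\tau_h<\tau_c$ whose solution reaches $\tau_c$ inside $\Dom$. It is open, and it contains points near $(\tau_c,q_c)$. The map
\be
\Pi:(\tau_h,q_h)\mapsto(\tau_h,q(\tau_c))
\ee
sends $\mathcal O$ into the connected set $(\tau_0,\tau_c)\times\{q:w(\tau_c,q)>0\}$. It is continuous and injective, so its image is open by invariance of domain. It remains to show that the image is closed in this set.

Take a sequence of solutions whose images converge to a point $(\tau_h,q_c)$ of the set. As trial curve, choose a geodesic in $\Dom$ from a point with $\tau<\tau_h$ to $(\tau_c,q_c)$. On it $\mathcal E\le C$ and $h\le1-2c$. Integrating \eqref{compare} back from $\tau_c$ gives $d\le C$ for the whole sequence. Wherever $w\le c$, convexity of $h$ gives
\be
|\nabla h|\,d\ge h(\tau,q)-h(\tau,q^\circ)\ge c .
\ee
Consequently $D=\kappa+\sum_I\delta_Iu_I/w-|\nabla h|^2/4w^2$ is bounded above, and $n\le C$ by \eqref{nbounds}. Since $\dot w/w=n-\kappa-|p|^2$, we obtain
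\be\label{wbound}
w(\tau)\ge w(\tau_c)\,e^{-C(\tau_c-\tau)} .
\ee
So $J$ is bounded, and then so is $p$, by \eqref{average}. A subsequence of the horizon points converges in $\Dom$. The solution starting at the limit obeys the same bounds, so it reaches $\tau_c$, where it equals $q_c$.
\end{proof}

\subsection{Solutions IV: general black branes without a cutoff}

Without sources, \eqref{eomf} has the solution $q=\text{const}$, $f=1/\kappa$. This is the Chamblin--Reall vacuum \cite{CR}, which is AdS$_5$ for $\sigma=0$. It can serve as the UV of the theory when
\be\label{relevant}
\kappa>0,\qquad \delta_I>0\quad\text{for all sources present.}
\ee
The first condition is $\sigma^2<8/3$. The second says that the sources are relevant. Up to positive factors, the $\delta_I$ are the numerators of the first null energy conditions of the single-source solutions in \cite{source}. We fix the unit of time by $Ne^{-\kappa\tau}\to1$.

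\begin{theorem}\label{th:full}
Assume \eqref{relevant}, and fix the sources and any $q_\infty\in\M$. For each $\tau_h>\tau_0$ there is exactly one black brane with $q\to q_\infty$ as $\tau\to\infty$. It has $W>0$ everywhere, and its temperature is continuous in $\tau_h$.
\end{theorem}

\begin{proof}
Let $\delta=\min_I\delta_I$. We will use the following fact. If $\rho/G\ge c$, then $G(\tau/2)\le e^{-c\tau/2}G(\tau)$. A function bounded by $C\min(1,e^{-\delta\tau})$ then has an average \eqref{average} of order $e^{-\epsilon\tau}$, as one sees by splitting the integral at $\tau/2$.

\emph{Existence.} Apply theorem~\ref{th:wall} with $q_c=q_\infty$ and large $\tau_c$. By \eqref{ndot} and \eqref{nbounds},
\be\label{nlower}
\rho/G\ge n\ge D(\tau_c,q_\infty)\ge\kappa/2 .
\ee
Choose a trial curve in $\Dom$ that equals $q_\infty$ at large $\tau$. Then $\mathcal E\le C\min(1,e^{-\delta\tau})$. Integrating \eqref{compare} back from $\tau_c$ gives
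\be\label{dbound}
d\le Ce^{-\epsilon\tau},
\ee
uniformly in $\tau_c$. Thus $w\ge\frac12$ beyond a fixed value of $\tau$. Below that value, the argument leading to \eqref{wbound} bounds $w$ from below. Hence $J=O(e^{-\delta\tau})$ and $p=O(e^{-\epsilon\tau})$ uniformly. As $\tau_c\to\infty$, a subsequence converges to the required solution. The temperatures converge too, because $N=\exp(\kappa\tau-\int_\tau^{\tau_c}|p|^2)$.

\emph{Asymptotics.} Now take any black brane with $q\to q_\infty$. By \eqref{eomf} and convexity,
\be
f\ddot h+w\dot h\ge(h-1)\sum_I\delta_Iu_I+\tfrac12|\nabla h|^2 .
\ee
We have $h<1$ at the horizon and $h\to0$ at infinity. An interior maximum with $h\ge1$ would require $\nabla h=0$. But then $\dot h=-\sum_I\delta_Iu_I<0$, a contradiction. So $w\ge c$. Since $f\le1/\kappa$, the ratio $\rho/G=w/f$ is bounded below. It follows that $p$ and $f-1/\kappa$ are $O(e^{-\epsilon\tau})$, and that $n\to\kappa$.

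Consider two such solutions, possibly with different horizons. In coordinates around $q_\infty$, their differences at equal $\tau$ tend to zero and obey
\be
\Delta\dot q=\Delta p,\qquad \Delta\dot p=-\kappa\Delta p+O(e^{-\epsilon\tau}|\Delta|),\qquad \Delta\dot f=-\kappa\Delta f+O(e^{-\epsilon\tau}|\Delta|),
\ee
where $|\Delta|=|\Delta q|+|\Delta p|+|\Delta f|$. If $|\Delta|=O(e^{-b\tau})$, integration improves the exponent $b$ to any number below $\min(b+\epsilon,\kappa)$. Starting from $b=0$, we reach some $b>\kappa/2$ in finitely many steps. The same bound then holds for $\Delta\ln N$ and $\Delta\ln G$. As $d\ln G/d\tau\to\kappa$, it also holds for the differences of $\tau$, $q$, $p$ and $\rho/G$ at equal $G$. The momenta are $G$ times smooth functions of $p$ and $\rho/G$, so
\be
\Omega=O(Ge^{-2b\tau})\to0 .
\ee
Integrating \eqref{Omega}, we arrive at
\be\label{key}
\Delta\rho_h\,\Delta\tau_h\ge\int_0^\infty\rho_1\rho_2\,(\Delta\tau_G)^2\,dG .
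\ee

\emph{Uniqueness.} If $\Delta\tau_h=0$, then \eqref{key} shows that the two solutions have the same $G(\tau)$. Their distance is non-decreasing by \eqref{compare} and tends to zero, so they coincide. Continuity follows from uniqueness, since the bounds in the existence proof are locally uniform in $\tau_h$.
\end{proof}

\section{Black brane thermodynamics}\label{sec:thermo}

We now vary the entropy at fixed sources and boundary data. We first identify a distinguished critical point, and then show that it bounds the specific heat and governs the IR.

\subsection{The selected critical point}

Set $\bar\vartheta=0$ if $a\cdot B\ne0$, and $\bar\vartheta=\pi/2$ otherwise. Let $\bar\beta_I$ be the vectors $\beta_I$ at a point of $\M$ where $\vartheta=\bar\vartheta$. Such a point exists, because for $a\cdot B\ne0$ there are linear coordinates with $\chi\propto x_3$ and $B\propto\partial_3$. If $a$ or $B$ vanishes, the angle plays no role. Define the polyhedron
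\be\label{P}
P=\{p:\ \bar\beta_I\cdot p\ge\delta_I\ \text{ for all }I\}.
\ee
It consists of the velocities along which no $u_I$ grows towards the IR. If $P$ is non-empty, let $p_*$ be its unique point closest to the origin, and set
\be\label{nu}
\nu=\frac13-\frac{\sigma^2}{2}+|p_*|^2,\qquad n_*=1+\nu .
\ee
The Lagrange conditions for this minimum give $p_*=\sum_Im_I\bar\beta_I$ with $m_I\ge0$, where $m_I=0$ unless $\bar\beta_I\cdot p_*=\delta_I$. In particular, $|p_*|^2=\sum_Im_I\delta_I$. Completing the square in \eqref{n} and using \eqref{gram}, we find
\be\label{gap}
n_*-D=\Big|\sum_I\mu_I\bar\beta_I-p_*\Big|^2+2\sum_I\mu_I(\bar\beta_I\cdot p_*-\delta_I)+8\mu_a\mu_B(\sin^2\vartheta-\sin^2\bar\vartheta).
\ee
All three terms are non-negative. By \eqref{nbounds}, every black brane in $\Dom$ therefore has
\be\label{nupper}
n\le n_* .
\ee

If \eqref{gap} vanishes, the non-zero $\mu_I$ solve \eqref{linear} and describe a scaling brane with velocity $p_*$ and $z_0=\nu$. We call this the \emph{selected critical point}. Its exponents are unique, since they depend only on $p_*$. The $\mu_I$ are also unique, unless the vectors $\bar\beta_I$ that saturate \eqref{P} are linearly dependent, as in section~\ref{sec:parallel}. Equation \eqref{gap} gives a second description: among the scaling branes supported by subsets of the sources, the selected one has the largest $z_0$.

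To treat oblique configurations we extend $p_*$ to a vector field on $\M$. Put
\be
\Lambda=\sum_Im_I\ln u_I+\min(m_a,m_B)\ln\cos^2\vartheta,\qquad v=\nabla\Lambda,
\ee
omitting the last term of $\Lambda$ if $a\cdot B=0$. Then
\be\label{v}
\Lambda\le0\ \text{ on }\Dom,\qquad \partial_\tau\Lambda=-|p_*|^2,\qquad |v|=|p_*|,\qquad \beta_I\cdot v\ge\delta_I .
\ee
The first two properties are immediate. For $a\cdot B=0$ so are the others, since $\Gamma_{IJ}$ is constant. For $a\cdot B\neq0$, \eqref{angle} shows that the $\hat g$ component of $v$ is a fixed non-negative multiple of just one of $\nabla b_a$ and $\nabla b_B$. By \eqref{gram}, $|v|$ is then independent of $\vartheta$, and $\beta_I\cdot v$ is smallest at $\vartheta=0$, where $v=p_*$.

Since $v$ is a gradient of constant norm, the curves $\dot q=v$ are geodesics. Along them no $u_I$ increases towards the IR. In particular, $\tau_0=-\infty$ whenever $P$ is non-empty.

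\subsection{Specific heat}

\begin{theorem}\label{th:heat}
Any two black branes of theorem~\ref{th:full} with $s_2>s_1$ satisfy
\be\label{heat}
\Big(\frac{s_2}{s_1}\Big)^{\frac13-\frac{\sigma^2}{2}}\le\frac{T_2}{T_1}\le\Big(\frac{s_2}{s_1}\Big)^{\nu}.
\ee
The upper bound applies when $P$ is non-empty, and then it also holds for the black branes of theorem~\ref{th:wall}.
\end{theorem}

\begin{proof}
Let $\ell=\Delta\tau_h=\ln(s_2/s_1)$.

\emph{Lower bound.} Since $n$ decreases to $\kappa$, \eqref{nbounds} gives $\rho_i\ge\rho_{h,i}+\kappa G$. We have $\int_0^\infty\Delta\tau_G\,dG=-\ell$, so $\Delta\rho_h>0$ by \eqref{key}. The Cauchy--Schwarz inequality and \eqref{key} then give
\be
\ell^2\le\ell\,\Delta\rho_h\int_0^\infty\frac{dG}{(\rho_{h,1}+\kappa G)(\rho_{h,2}+\kappa G)}=\frac{\ell}{\kappa}\ln\frac{\rho_{h,2}}{\rho_{h,1}} .
\ee
By \eqref{Ts}, this is the first inequality.

\emph{Upper bound.} Work inside a cutoff, and let $\mathcal G_1,\mathcal G_2$ be the maxima of \eqref{functional} for the two horizons. The restriction of solution $1$ to $\tau\ge\tau_{h,2}$ is a competitor in the second problem. With \eqref{nupper}, this gives
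\be
\mathcal G_2\ge\mathcal G_1-\rho_{h,1}\int_0^\ell e^{n_*x}dx .
\ee
Next, extend solution $2$ inwards to $\tau_{h,1}$ along $\dot q=v$. This is a competitor in the first problem. On the extension $w\ge w_{h,2}$ and $\kappa+|\dot q|^2=n_*$, so
\be\label{extend}
\mathcal G_1\ge\mathcal G_2+\rho_{h,2}\int_0^\ell e^{-n_*x}dx .
\ee
Adding the two inequalities yields $\rho_{h,2}\le e^{n_*\ell}\rho_{h,1}$, as claimed. The bound survives the limit $\tau_c\to\infty$.
\end{proof}

For $\sigma^2<2/3$, the specific heat $C_V=T\,ds/dT$ at fixed $a$, $B$ and $Q$ thus obeys
\be
\frac1\nu\le\frac{C_V}{s}\le\frac{6}{2-3\sigma^2}
\ee
wherever it is defined, with $1/\nu=0$ if $P$ is empty. The second inequality is saturated when the sources vanish. The next theorem shows that the first cannot be improved either.

\subsection{The infrared limit}

\begin{theorem}\label{th:IR}
Suppose that $P$ is non-empty. The black branes of theorem~\ref{th:wall} or~\ref{th:full} then exist down to $s=0$, and as $s\to0$:
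\begin{enumerate}
\item[(i)] The ratio $T/s^\nu$ tends to a finite, positive limit.
\item[(ii)] The variables $u_I$, $f$, $p$ and $\vartheta$ approach those of the set of scaling branes with velocity $p_*$, uniformly on bounded ranges of $\tau-\tau_h$.
\item[(iii)] Without a cutoff, a subsequence converges at fixed $\tau$ to a horizonless solution with the same UV data. This solution approaches the selected critical point as $\tau\to-\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Psi=\Phi-2\Lambda$, so that $\Psi\ge\Phi\ge0$. By \eqref{v} we have $\dot\Lambda=v\cdot p-|v|^2$, and by \eqref{n} we have $n_*-n=|v|^2-|p|^2+\dot\Phi$. Hence
\be\label{Psi}
\dot\Psi=(n_*-n)+|p-v|^2\ge0 .
\ee

We need a fixed slice $\tau_1$ on which $\Psi$ is bounded independently of $s$. With a cutoff we take $\tau_1=\tau_c$. Without one, we choose the trial curve in the proof of theorem~\ref{th:full} to obey $\dot q^\circ=v$ for all sufficiently negative $\tau$. Then $\mathcal E\le C\min(1,e^{-\delta\tau})$ on the whole real line. So \eqref{dbound} holds for $\tau\ge0$ with constants independent of $\tau_h$, and any sufficiently large $\tau_1$ will do. In both cases, \eqref{Psi} gives
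\be\label{uniform}
w\ge c\quad\text{on }[\tau_h,\tau_1],\qquad \int_{\tau_h}^{\tau_1}(n_*-n)\,d\tau\le C,
\ee
uniformly in $s$. In particular $\mu_I$, $J$ and $p$ are uniformly bounded.

(i) We have $\rho_he^{-n_*\tau_h}=\rho(\tau_1)e^{-n_*\tau_1}\exp\int_{\tau_h}^{\tau_1}(n_*-n)$ and $\rho(\tau_1)\le e^{\kappa\tau_1}$. So $T/s^\nu$ is bounded above. By theorem~\ref{th:heat} it does not decrease as $s$ decreases, and so it converges.

(ii) Since $n\le D_h$, \eqref{uniform} implies
\be
0\le n_*-D_h\le\frac{C}{\tau_1-\tau_h}.
\ee
Every limit point of the horizon values of $(\mu_I,\vartheta)$ is therefore a zero of \eqref{gap}. In a parallel frame, \eqref{eomf} is an autonomous system for $u_I$, $f$, $p$, $\hat a$ and $\hat B$. Up to a rotation, its regular solution is determined by the horizon values of $(\mu_I,\vartheta)$ and depends continuously on them. This proves the claim.

(iii) Here $\kappa\le n\le n_*$. For $\tau\ge\tau_h+1$, the ratio $\rho/G=w/f$ therefore lies between positive constants. At fixed $\tau$ all variables remain in a compact set, so a subsequence converges to a solution defined for all real $\tau$. By \eqref{dbound} it has $q\to q_\infty$. By \eqref{uniform} and monotonicity, $n\to n_*$ as $\tau\to-\infty$, and hence $w/f\to n_*$. Equation \eqref{ndot} shows that $|J-p|^2$ is integrable. Its derivative is bounded, so it tends to zero. Then $D\to n_*$ by \eqref{n}, and \eqref{gap} completes the proof.
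\end{proof}

With a cutoff, the proper temperature at $\tau_c$ is a constant multiple of $T/\sqrt{\mathcal G}$. For $\nu>-1$, $\mathcal G$ is bounded by \eqref{uniform} and monotonic by \eqref{extend}. Statement (i) then holds for the proper temperature as well.

\section{Critical points across the space of couplings}\label{sec:couplings}

We now apply the selection rule to the possible configurations of sources, and then turn to their UV completion.

\subsection{Residual entropy}

In terms of $S$ and $\dot\phi$, the polyhedron $P$ is
\be\label{Pexplicit}
-2\,\hat a^TS\hat a+\alpha_a\dot\phi\ge\tfrac23,\qquad 2\,\hat B^TS\hat B+\alpha_B\dot\phi\ge\tfrac43,\qquad \alpha_Q\dot\phi\ge2,
\ee
where only the inequalities of non-zero sources are kept. If $a\cdot B=0$, the first two can always be met by a choice of $S$. If $a\cdot B\ne0$, they can be met exactly when $(\alpha_a+\alpha_B)\dot\phi\ge2$. Thus $P$ is empty in precisely the following cases:
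\begin{itemize}
\item $Q\ne0$ and $\lambda+\sigma=0$;
\item $a\cdot B\ne0$ and $\gamma+\omega=2\sigma$;
\item $Q\ne0$, $a\cdot B\ne0$ and $(\lambda+\sigma)(\gamma+\omega-2\sigma)>0$.
\end{itemize}
From $u_a+u_B\ge2\sqrt{u_au_B}$ and \eqref{angle},
\be
\inf_{\hat g}h=\frac{\sqrt{Z_0X_0}\,|a\cdot B|}{V_0}\,e^{-\tau+(\alpha_a+\alpha_B)\phi/2}+\frac{Q^2}{2Y_0V_0}\,e^{-2\tau+\alpha_Q\phi}.
\ee
In each of the three cases the infimum over $\phi$ is positive and diverges as $\tau\to-\infty$. It equals one at $\tau_0$, so $s_0=e^{\tau_0}/4G_N>0$. In the third case, with $k=2\alpha_Q/(2\alpha_Q-\alpha_a-\alpha_B)\in(0,1)$, minimising over $\phi$ gives
\be
(4G_Ns_0)^{2-k}=\Big(\frac{\sqrt{Z_0X_0}\,|a\cdot B|}{kV_0}\Big)^{k}\Big(\frac{Q^2}{2(1-k)Y_0V_0}\Big)^{1-k}.
\ee

For the black branes of theorem~\ref{th:full}, $s_0$ is the entropy at zero temperature. Indeed, $h(\tau_0,q)\ge1$ for all $q$, so $w_h\le1-e^{-(\tau_h-\tau_0)\max_I\delta_I}$. Hence $\rho_h\le e^{\kappa\tau_h}w_h\to0$ as $s\to s_0$.

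Combining this with theorem~\ref{th:heat}, we find that for $\sigma^2<2/3$ and relevant sources, $T(s)$ increases continuously and strictly from $0$ to $\infty$, whether or not $P$ is empty. There is thus \emph{exactly one black brane at each temperature}. Competition between the sources produces no first-order transition among the solutions \eqref{ansatz}.

\subsection{Dependence on the angle}

For $a\cdot B\ne0$, the function $-\ln\cos^2\vartheta$ is convex by \eqref{angle}. Equations \eqref{gram} and \eqref{eomG} then give
\be
\frac{d}{d\tau}\big(-\ln\cos^2\vartheta\big)\ge4\big\langle(\mu_a+\mu_B)\sin^2\vartheta\big\rangle\ge0 .
\ee
The axion gradient and the magnetic field therefore align monotonically towards the horizon. By theorem~\ref{th:IR}, all boundary angles other than $\pi/2$ lead to the exponents of the parallel configuration. The critical points of \cite{source} supported by perpendicular $a$ and $B$ are reached only when the angle is exactly $\pi/2$.

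As an example, take $\sigma=\omega=0$, $\gamma=2$ and $Q=0$. At a right angle $(m_a,m_B)=(0,\frac12)$, so $\nu=1$ and $s\propto T$ at low temperature. At every other angle $(m_a,m_B)=(\frac14,\frac34)$, so $\nu=\frac32$ and $s\propto T^{2/3}$.

\subsection{Charge density, axion and magnetic field: an example}

Take $\sigma=0$ and $\gamma=\omega=1$, with $Q\ne0$ and $a\cdot B\ne0$. All black branes are then asymptotically AdS$_5$. We minimise $|p|^2=\frac32S_{33}^2+\frac12\dot\phi^2$ subject to \eqref{Pexplicit}, and find
\be
\begin{array}{c|c|c}
\text{coupling}&\text{sources supporting the IR}&\nu\\\hline
\lambda<-2&a,\ B&\frac78\\
\lambda=-2&\text{the line of section~\ref{sec:parallel}}&\frac78\\
-2<\lambda<-\frac32&B,\ Q&\ \frac13+\frac{2}{\lambda^2}+\frac32\big(\frac23+\frac1\lambda\big)^2\\
-\frac32\le\lambda<0&Q&\frac13+\frac2{\lambda^2}
\end{array}
\ee
For $\lambda\ge0$ there is a residual entropy. The new line of fixed points, with its endpoints, joins a neutral critical point to a charged one. In the last row the IR scaling is isotropic although both anisotropic sources are present.

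\subsection{Asymptotically AdS completions}

For $\sigma=0$, condition \eqref{relevant} always holds, and theorem~\ref{th:IR} gives a flow from AdS$_5$ to the selected point. For $\sigma\ne0$ the potential has to be modified. We distinguish two cases by the sign of the exponent $\theta_*$ of the selected point, normalised as in \eqref{exponents}.

\subsubsection{Positive hyperscaling violation}

Let $\theta_*>0$; we do not need \eqref{relevant} here. Replace the potential by
\be
V_0e^{\sigma\phi}-V_1e^{2\sigma\phi},\qquad V_1>0 .
\ee
Then, for any values of the sources, there is a flow from AdS$_5$ to the selected point, and it is a limit of regular black branes with those sources.

To see this, treat the second term as a further source, $u_0=(V_1/V_0)e^{\sigma\phi}$, with $\alpha_0=\sigma$, $\delta_0=\sigma^2$ and $b_0=0$. Since $\beta_0\cdot p_*-\delta_0=2\theta_*/3>0$, the point $p_*$ is unchanged. The potential has an AdS$_5$ extremum at $u_0=\frac12$. At large $\tau$, take the trial curve and the cutoff data to have fixed $\hat g$, with $\phi$ at this extremum. This curve is a geodesic with velocity $\beta_0/2$. On it $J-\beta_0/2=O(e^{-2\tau/3})$ and $D\to\frac43$.

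The bounds \eqref{nlower} and \eqref{dbound} follow as before, with $\frac43$ in place of $\kappa$. The vector field $\beta_0$ is parallel, so $p-\beta_0/2=\langle J-\beta_0/2\rangle$ decays exponentially. The limit $\tau_c\to\infty$ thus gives an asymptotically AdS$_5$ black brane for every $s>0$. The proofs of parts (ii) and (iii) of theorem~\ref{th:IR} apply with the same replacement. In this completion the dilaton is dual to an irrelevant operator with no source.

\subsubsection{Negative hyperscaling violation}

Let $\theta_*<0$ and assume \eqref{relevant}. Choose the sign of $\phi$ so that $\sigma>0$. Take any smooth positive couplings that equal \eqref{couplings} for $\phi\ge\phi_1$. Suppose that $V\to\infty$ as $\phi\to-\infty$, and that the only critical point of $V$ is a non-degenerate minimum. Then, for suitable non-zero magnitudes of the sources, there is a flow from the AdS$_5$ vacuum at that minimum to the selected point.

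Start from the solution of theorem~\ref{th:IR}(iii). Its dilaton tends to $+\infty$ in the IR, and $\dot\phi\to-\sigma$ in the UV. For large $\tau_1$ we therefore have $\phi(\tau)\ge\phi(\tau_1)$ for all $\tau\le\tau_1$. Shift $\phi$ so that $\phi(\tau_1)=\phi_1$, and rescale the sources to keep the $u_I$ fixed. The region $\tau\le\tau_1$ now solves the modified theory, and we continue it outwards with \eqref{eomK}.

As $\tau_1\to\infty$, the initial data tend to the source-free data $\dot{\hat g}=0$, $\dot\phi=-\sigma$, $K=V/\kappa$. The trajectory with these limiting data obeys
\be
V=K\big(\tfrac43-\tfrac12\dot\phi^2\big),\qquad \dot K=-K\dot\phi^2 ,
\ee
since the first relation holds initially and is preserved by \eqref{eomK}. It is therefore bounded, and by LaSalle's invariance principle it converges to the AdS$_5$ point.

That point is a linear attractor of \eqref{eomK} for increasing $\tau$, in the variables $\phi$, $\dot\phi$, $K$, $S$ and the orthonormal components of the sources. The sources decay, $S$ and $\delta K$ have exponent $-\frac43$, and the dilaton exponents solve $x^2+\frac43x+V''/K=0$, so they have negative real parts. Its basin of attraction is open. The continued solution is thus asymptotically AdS$_5$ for all sufficiently large $\tau_1$.

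\section{Conclusions}\label{sec:conclusions}

We have extended the classification of \cite{source} from scaling solutions to the static homogeneous black branes of the same theory, at any angle between the axion gradient and the magnetic field. Convexity of the radial action gives existence and uniqueness at fixed entropy, and sharp bounds on the specific heat. The IR is decided by the polyhedron \eqref{P}. If it is empty, a residual entropy remains. Otherwise, its point closest to the origin gives the critical exponents.

These results have definite limits. Uniqueness holds within the ansatz \eqref{ansatz}, so it does not exclude spatially modulated phases or establish dynamical stability. For $\sigma\ne0$, the statements valid at all temperatures refer to Chamblin--Reall asymptotics or to a cutoff. A general AdS$_5$ completion need not preserve convexity and may have phase transitions. We have not given such a completion when $\sigma\ne0$ and $\theta_*=0$, or when $\theta_*<0$ and \eqref{relevant} fails.

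It would be useful to extend the selection rule to couplings with power-law corrections to the exponentials, as in the holographic QCD model of \cite{GJNP}. One could also compute transport coefficients and hard probes on the oblique backgrounds, where the alignment of the two axes should be visible as the temperature is lowered.

\end{document}
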